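# Markov traces and HOMFLYPT skein modules of singular links over arbitrary rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paris and Rabenda classified the Markov traces on singular Hecke algebras over $\mathbb C(q,z)$. Paris and Wagner computed the corresponding skein module of $S^3$ over rings in which $t^{-1}-t\pm x$ are units. We remove this hypothesis. The skein module with $d$ double points is always free of rank $d+1$, and the skein algebra is finitely generated exactly when the Paris–Wagner hypothesis holds. We classify Markov traces for every value of $z$ over every ring in which $q$ and $q-1$ are units. We also extend the skein computation to other 3-manifolds and determine the structure of the generic singular Hecke algebras.

## 1. Introduction

All coefficient rings are commutative. The singular braid monoid $SB_n$ is generated by the braid group and $\tau_1,\dots,\tau_{n-1}$, with relations
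$$\sigma_i\sigma_j\tau_i=\tau_j\sigma_i\sigma_j\quad(|i-j|=1),\qquad \sigma_i\tau_j=\tau_j\sigma_i,\quad \tau_i\tau_j=\tau_j\tau_i\quad(|i-j|\ne1).$$
The *singular Hecke algebra* $\mathcal H(SB_n)$ is the quotient of its monoid algebra by $\sigma_i^2=(q-1)\sigma_i+q$. Write $\mathcal H(S_dB_n)$ for the part of degree $d$ in the $\tau_i$. A *Markov trace of degree $d$* is a family of linear forms $T$ on the $\mathcal H(S_dB_n)$, compatible with the natural maps $\iota_n:\mathcal H(SB_n)\to\mathcal H(SB_{n+1})$, such that
$$T(\alpha\beta)=T(\beta\alpha),\qquad T(\beta\sigma_n)=zT(\beta)\qquad(\alpha,\beta\in SB_n).$$

Let $t,x$ be units of a ring $R$, and let $M$ be a connected oriented 3-manifold. The skein module $\mathcal S_d(M)$ is generated over $R$ by the isotopy classes of nonempty oriented singular links with $d$ rigid transverse double points, modulo
$$t^{-1}L_+-tL_-=xL_0.$$
Put $\mathcal S=\bigoplus_d\mathcal S_d$. These modules arise by base change from $\Lambda=\mathbb Z[t^{\pm1},x^{\pm1}]$. Set
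$$\delta=\frac{t^{-1}-t}{x},\qquad D=t^2(1-\delta^2).$$
Thus $D$ is a unit multiple of $(t^{-1}-t-x)(t^{-1}-t+x)$.

### Previous results

* Paris and Rabenda [PR, Theorem 4.7] proved that the Markov traces of degree $d$ over $\mathbb C(q,z)$ form a space of dimension $d+1$. Their traces are obtained by resolving double points, as is the invariant of Kauffman and Vogel [KV].
* Paris [Pa] deduced that $\mathcal S(S^3)$ is a polynomial algebra in two variables over $\mathbb C(t,x)$.
* Paris and Wagner [PW, Theorem 2.3] proved that $\mathcal S(S^3)$, with connected sum as product, is a polynomial algebra in two variables over any ring **in which $D$ is a unit**.

The last result is the strongest I know of. It does not cover $\Lambda$ or the specializations $\delta=\pm1$. Diamantis [Di] developed the braid theory of singular links in the solid torus, but I know of no computation of their HOMFLYPT skein module.

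### New results

**Theorem A.** *For every $(R,t,x)$, the module $\mathcal S_d(S^3)$ is free, with basis the closures of*
$$\beta_{k,d}=\sigma_1\sigma_2\cdots\sigma_k\,\tau_1\tau_2\cdots\tau_d\in SB_{d+1},\qquad 0\le k\le d.$$
*Under connected sum,*
$$\mathcal S(S^3)\cong R[P,Q_1,Q_2,\dots]/(Q_iQ_j-DQ_{i+j}),\qquad \deg P=1,\quad\deg Q_k=k.$$
*This algebra is finitely generated if and only if $D$ is a unit.*

Let $\Omega=\mathbb Z[q^{\pm1},(q-1)^{-1},z]$ and $\Theta=(q-z)(1+z)$. Let $\operatorname{tr}$ be the Ocneanu trace over $\Omega$ [Jo]. For a singular braid $\beta$ of degree $d$, define $T_0(\beta),\dots,T_d(\beta)$ by
$$\rho(\beta):=\operatorname{tr}\big(\beta|_{\tau_i=X+Y(\sigma_i-z)}\big)=T_0(\beta)X^d+\Theta\sum_{k=1}^dT_k(\beta)X^{d-k}Y^k .$$

**Theorem B.** *The $T_k$ take values in $\Omega$. For every ring $R$ and all $q,z\in R$ with $q$ and $q-1$ units, their specializations form a basis of the module of $R$-valued Markov traces of degree $d$.*

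When $\Theta=0$, resolving double points gives only multiples of $T_0$. The other $d$ traces appear only after division by $\Theta$.

The hypothesis on $q-1$ cannot be dropped. For $q=z=1$, every function of the chord diagram of the closure, with chordless circles deleted, is a Markov trace. There are eight such diagrams for $d=2$.

For general $M$, let $\sigma$ denote a positive crossing and $1$ its smoothing, and put $\epsilon=1-\delta\sigma$. Replacing every double point by $X\sigma+Y\epsilon$ defines the *resolution map*
$$r:\mathcal S_d(M)\to\mathcal S_0(M)[X,Y]_d ,$$
where the last subscript denotes homogeneous degree. Let $\mathcal I(M)\subset\mathcal S_0(M)$ be the span of all $L_0-\delta L_+$. Let $P$ denote connected sum with the closure of $\tau_1\in SB_2$.

**Theorem C.**

1. *For every $R$ and $M$,*
$$\mathcal S_d(M)\cong\mathcal S_0(M)\oplus\big(\mathcal S_1(M)/P\mathcal S_0(M)\big)^{\oplus d}.$$
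*The kernel and cokernel of $r$ are killed by $D$, and*
$$\operatorname{im}r=\mathcal S_0(M)X^d\oplus\bigoplus_{k=1}^d\mathcal I(M)X^{d-k}Y^k.$$
*Moreover, $\mathcal I(M)$ is the kernel of the surjection $\mathcal S_0(M)\to (R/D)[H_1(M;\mathbb Z)]$ given by $L\mapsto\delta^{|L|}[L]$, where $|L|$ is the number of components.*

2. *If $R=\Lambda$, $M$ is compact and $H_2(M;\mathbb Z)=0$, then $r$ is injective. Hence $\mathcal S_d(M)\cong\mathcal S_0(M)\oplus\mathcal I(M)^{\oplus d}$.*

3. *If $M$ is a handlebody, then $\mathcal S_d(M)$ is free over every $R$.*

Part 2 covers all rational homology spheres and all knot exteriors in $S^3$. I do not know whether its hypothesis on $H_2$ is necessary.

The last theorem answers two questions raised in [PR, §3] and again in [Pa, Questions 2.3 and 2.4].

**Theorem D.** *Let $K$ be a field, let $q\in K^\times$ not be a root of unity, and let $n\ge2$. Let $V_\nu$, for $\nu\vdash n$, be the simple modules of the ordinary Hecke algebra $H_n$. Then, with $\deg u=\deg v=1$,*
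$$\mathcal H(SB_n)\cong\bigoplus_{\nu\vdash n}\operatorname{End}(V_\nu)\otimes C_\nu,\qquad
C_\nu=\begin{cases}K[u]&\nu=(n),\\ K[v]&\nu=(1^n),\\ K\langle u,v\rangle&\nu=(2,1),(2,2),\\ K[u,v]&\text{otherwise.}\end{cases}$$
*Consequently*
$$\dim\mathcal H(S_dB_n)=\begin{cases}2+2^{d+2}&n=3,\\ 2+2^{d+2}+18(d+1)&n=4,\\ 2+(n!-2)(d+1)&n=2\text{ or }n\ge5.\end{cases}$$
*The map $\iota_n$ is injective if and only if $n\ne4$. The kernel of $\iota_4$ has dimension $4(2^d-d-1)$ in degree $d$.*

The main new tool is an exchange relation, Lemma 2(ii), which holds without inverting $D$. It comes from the following identity on four strands.

## 2. An identity on four strands

Let $b,c$ be units of $R$, and work in $R[SB_n]/(\sigma_i^2-c\sigma_i-b)$. Put
$$\bar\sigma_i=c-\sigma_i=-b\sigma_i^{-1},\qquad B_{ij}=\sigma_i+\sigma_j-c.$$

**Lemma 1.** (a) *$B_{ij}\tau_i=\tau_jB_{ij}$ for $|i-j|=1$.* (b) *$(\tau_1-\tau_3)B_{13}=0$.*

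Part (a), equation (1) below, and the weaker identity $(\tau_1-\tau_3)B_{13}^2=0$ occur in Lemmas 4.8 and 4.10 of [PR] and their proofs. We need to remove the square.

*Proof.* (a) Both $g=\sigma_i\sigma_j$ and $g=\sigma_i^{-1}\sigma_j^{-1}$ satisfy $g\tau_i=\tau_jg$. Hence so does $\sigma_i\sigma_j-\bar\sigma_i\bar\sigma_j=cB_{ij}$.

(b) By (a),
$$[\sigma_1,\tau_2]=(\tau_1-\tau_2)B_{12},\qquad[\sigma_3,\tau_2]=(\tau_3-\tau_2)B_{23}.$$
Expanding $[\sigma_3,[\sigma_1,\tau_2]]=[\sigma_1,[\sigma_3,\tau_2]]$ gives
$$(\tau_1-\tau_2)\big(B_{12}B_{23}+[\sigma_3,\sigma_2]\big)=(\tau_3-\tau_2)\big(B_{23}B_{12}+[\sigma_1,\sigma_2]\big).$$
On each side the second factor equals
$$\sigma_1\sigma_2+\sigma_3\sigma_2+\sigma_1\sigma_3-c(\sigma_1+\sigma_2+\sigma_3)+b+c^2=B_{13}B_{12}.$$
So $w=(\tau_1-\tau_3)B_{13}$ satisfies
$$wB_{12}=0.\tag{1}$$

Reversal of words is an anti-automorphism fixing $w$ and $B_{12}$, so also $B_{12}w=0$. The element $w$ commutes with $\sigma_1$ and $\sigma_3$. It therefore commutes with $\sigma_2$ as well:
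$$w\sigma_2=w\bar\sigma_1=\bar\sigma_1w=\sigma_2w.$$
But conjugation by the half twist on four strands exchanges the indices $1$ and $3$, and so sends $w$ to $-w$. Thus $2w=0$.

Finally, multiply $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ by $w$ and replace each $\sigma_2$ by $\bar\sigma_1$. This gives $-bw\sigma_1=-bw\bar\sigma_1$. Hence $cw=2w\sigma_1=0$, and $w=0$. ∎

## 3. The exchange relation

Let $E_n$ be the skein algebra of singular tangles in a cylinder with $n$ upward-oriented endpoints at each end. Here $\sigma^2=c\sigma+t^2$, where $c=tx$ and $c\delta=1-t^2$. Write $\otimes$ for juxtaposition. For $a\in E_2$, write $a_i$ for $a$ placed on strands $i,i+1$.

Closing the last strand defines an $E_{n-1}$-bimodule map $\ell:E_n\to E_{n-1}$. On $E_2$ we have
$$\ell(1)=\delta,\qquad\ell(\sigma^{\pm1})=1,\qquad\ell(\tau)=P.$$

In this section and the next we allow tangles in $M$ with a fixed finite set $\mathbf p\subset\partial M$ of signed endpoints.

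**Scalars.** For $u\in E_1$, isotopy gives $\sigma^{\pm1}(u\otimes1)=(1\otimes u)\sigma^{\pm1}$. The skein relation then gives $u\otimes1=1\otimes u$. Since $M$ is connected, any two small arcs can be brought side by side. So the result of inserting $u$ into a tangle does not depend on where it is inserted; compare [PW, Lemma 2.1]. We treat elements of $E_1$ as scalars.

**Labels.** The full twist $\sigma^2$ is central in $E_2$ by isotopy. Hence $\sigma=c^{-1}(\sigma^2-t^2)$ is central too. This has two consequences.

First, for any $a\in E_2$ the elements $a_i$ satisfy the defining relations of the $\tau_i$. So Lemma 1 holds with $a$ in place of $\tau$.

Second, a double point can be replaced by a box containing any $a\in E_2$. Indeed, up to isotopy there are two orientation-preserving identifications of a neighbourhood of the double point with the standard box containing $\tau$. They differ by a half turn about the vertical axis, which changes $a$ into $\sigma a\sigma^{-1}=a$. For a tangle $L$ with numbered double points, we write $L(a,a',\dots)$ for the result of inserting the *labels* $a,a',\dots$. It is multilinear over $E_1$ and respects isotopy and skein relations in $L$.

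Define
$$\eta=\tau-P\sigma,\qquad Q=\ell(\sigma\eta),\qquad F(a,a')=t^{-2}\,\ell(\sigma_2\,a_1\,a'_2)\in E_2\quad(a,a'\in E_2).$$
Then
$$\ell(\eta)=\ell(\epsilon)=0,\qquad \ell(\sigma\epsilon)=1-\delta(c+t^2\delta)=D.\tag{2}$$

**Lemma 2.** *Let $a\in E_2$ satisfy $\ell(a)=0$. Then:*

(i) *$a(t^2+\delta\sigma)=\ell(\sigma a)\cdot1$;*

(ii) *$a\otimes\epsilon=\epsilon\otimes a$;*

(iii) *$F(\epsilon,a)=a$ and $\ell(F(a,a))=0$.*

Part (i) is a local form of the computation in [PW, Lemma 3.2].

*Proof.* (i) Close the third strand in $a_1B_{12}=B_{12}a_2$. The left side becomes $a(\delta\sigma+1-c\delta)$. The right side becomes $(\sigma-c)\ell(a)+\ell(\sigma a)$.

(ii) We have $\epsilon_3=(t^2+\delta\sigma_1)-\delta B_{13}$, and likewise with $1$ and $3$ exchanged. By (i),
$$a_1\epsilon_3=\ell(\sigma a)-\delta a_1B_{13},\qquad a_3\epsilon_1=\ell(\sigma a)-\delta a_3B_{13}.$$
These are equal by Lemma 1(b).

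(iii) Using $\sigma_2\sigma_1a_2=a_1\sigma_2\sigma_1$ and then (i),
$$t^2F(\epsilon,a)=\ell(\sigma a)-\delta a\sigma=t^2a.$$
Sliding $\sigma_2$ around the two closed strands gives
$$t^2\ell(F(a,a))=\ell\ell(a_1a_2\sigma_2)=\ell(a\sigma)\,\ell(a)=0.\qquad∎$$

Any two boxes in $M$ can be brought side by side. Thus (ii) gives the **exchange rule**: *in any labelled tangle, a label $\eta$ and a label $\epsilon$ may be interchanged.*

## 4. Reduction to one double point

Write $\mathcal S=\mathcal S(M,\mathbf p)$. Let $\mathcal N_k\subset\mathcal S_k$ be the span of the elements $L(\eta,\dots,\eta)$, where $L$ has $k$ double points. In particular $\mathcal N_0=\mathcal S_0$.

**Proposition 3.**

(a) *Multiplication by $P$ is injective, and $\mathcal S_d=\bigoplus_{k=0}^dP^{d-k}\mathcal N_k$.*

(b) *The formula $L(\eta,\eta,\dots,\eta)\mapsto L(\epsilon,\eta,\dots,\eta)$ defines a linear map $\lambda:\mathcal N_{k+1}\to\mathcal N_k$. It is an isomorphism for $k\ge1$.*

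(c) *Both composites of $\lambda:\mathcal N_1\to\mathcal S_0$ and $Q:\mathcal S_0\to\mathcal N_1$ are multiplication by $D$.*

*Proof.* (a) Put $\mathcal N=\bigoplus\mathcal N_k$. Define $\Phi:\mathcal S\to\mathcal N[X]$ by giving every double point the label $\eta+X\sigma$. Define $\Psi:\mathcal N[X]\to\mathcal S$ by $X\mapsto P$. Since $\eta+P\sigma=\tau$, we have $\Psi\Phi=\mathrm{id}$.

Since $\ell(\eta+X\sigma)=X$, we have $\Phi(Pu)=X\Phi(u)$. So $\Phi$ turns a label $\eta=\tau-P\sigma$ into $\eta$, and hence fixes $\mathcal N$. Thus $\Phi\Psi=\mathrm{id}$.

(b) By the exchange rule, $L(\epsilon,\eta,\dots,\eta)$ does not depend on which double point carries $\epsilon$. It therefore defines a linear map $\mathcal S_{k+1}\to\mathcal N_k$. This map kills $P\mathcal S_k$: place $\epsilon$ at the double point of $P$ and use $\ell(\epsilon)=0$. Since $L(\eta,\dots,\eta)\equiv L$ modulo $P\mathcal S_k$, its restriction to $\mathcal N_{k+1}$ is the required $\lambda$.

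Now let $k\ge1$ and put $\eta'=F(\eta,\eta)$. The element $L(\eta',\eta,\dots,\eta)$ does not depend on the position of $\eta'$, because Lemma 2(iii) and the exchange rule give
$$L(\eta',\eta,\dots)=L\big(F(\eta,\eta),F(\epsilon,\eta),\dots\big)=L\big(F(\epsilon,\eta),F(\eta,\eta),\dots\big)=L(\eta,\eta',\dots).$$
Also $\ell(\eta')=0$. The preceding argument therefore gives a linear map
$$\mu:\mathcal N_k\to\mathcal N_{k+1},\qquad L(\eta,\eta,\dots,\eta)\mapsto L(\eta',\eta,\dots,\eta).$$
The composite $\lambda\mu$ replaces one label $\eta$ by $F(\epsilon,\eta)=\eta$, so it is the identity. The composite $\mu\lambda$ sends $L(\eta,\eta,\dots)$ to
$$L\big(\epsilon,F(\eta,\eta),\dots\big)=L\big(\eta,F(\epsilon,\eta),\dots\big)=L(\eta,\eta,\dots).$$

(c) By (2), $\lambda(QL)=DL$. By the exchange rule, $\ell(\sigma\eta)L(\epsilon)=\ell(\sigma\epsilon)L(\eta)=DL(\eta)$. ∎

By definition, $\lambda(\mathcal N_1)=\mathcal I$. Put $\bar{\mathcal S}=\mathcal S_0/\mathcal I$ and $\bar R=R/(D)$. The next lemma is a variant of the simplest case of Przytycki's homology skein module [Pr2].

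**Lemma 4.** *The module $\bar{\mathcal S}(M,\mathbf p)$ is free over $\bar R$ on the homology classes of tangles with boundary $\mathbf p$. Each tangle is $1$ or $\delta$ times the basis element of its class.*

*Proof.* By Proposition 3(c), $D$ kills $\bar{\mathcal S}$, so $\delta^2=1$ on it. Over $\bar R$, the skein relation together with $L_0=\delta L_+$ is equivalent to $L_+=L_-=\delta L_0$.

Fix a matching of incoming with outgoing endpoints; if none exists, there are no tangles. Let $|L|$ be the number of circles obtained by abstractly joining matched endpoints. Smoothing a crossing changes $|L|$ by one. In terms of the generators $\delta^{|L|}L$, the relations thus become $L_+=L_-=L_0$.

These relations generate homotopy and oriented band moves, which preserve the homology class. Conversely, these moves turn any tangle into the union of a fixed tangle and one loop. A product of loops is equivalent to their union, so only the image of that loop in $\pi_1(M)^{\mathrm{ab}}$ matters. ∎

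**Proof of Theorem C(1).** Proposition 3 gives the decomposition, since $\mathcal N_1\cong\mathcal S_1/P\mathcal S_0$. The map $r$ sends $P$ to $X$ and the label $\eta$ to $Y\epsilon$. Hence
$$r(P^{d-k}u)=X^{d-k}Y^k\lambda^k(u)\qquad(u\in\mathcal N_k).\tag{3}$$
The remaining assertions follow from Proposition 3(b), (c) and Lemma 4. ∎

Equation (3) also shows that $r$ is injective whenever $\lambda:\mathcal N_1\to\mathcal S_0$ is.

## 5. Proof of Theorem A

We use the classical fact that the HOMFLYPT skein module of a ball with $n$ incoming and $n$ outgoing endpoints is free of rank $n!$ [Tu]. In particular, the nonsingular part of $E_2$ has basis $1,\sigma$. Also $\mathcal S_0(S^3)=R$, generated by the unknot [PW, Lemma 3.1].

Suppose first that $D$ is not a zero divisor in $R$, as is the case in $\Lambda$. A link with one double point is the closure of $\tau a$ for a nonsingular two-strand tangle $a$. So $\mathcal N_1(S^3)$ is spanned by the closures of $\eta$ and $\eta\sigma$. By (2), the first is zero and $\lambda$ sends the second to $D$. Thus $\lambda:\mathcal N_1\to R$ is injective with image $DR$. By (3), we obtain an isomorphism
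$$r:\mathcal S_d(S^3)\xrightarrow{\ \sim\ }RX^d+D\,R[X,Y]_d.\tag{4}$$
The target has basis $X^d$ and $DX^{d-k}Y^k$ for $1\le k\le d$.

The closures satisfy $\hat\beta_{k,d}=P^{d-k}\hat\beta_{k,k}$. So $r(\hat\beta_{0,d})=X^d$, and $r(\hat\beta_{k,d})$ has degree at most $k$ in $Y$. For $k\ge1$, its coefficient of $X^{d-k}Y^k$ is the closure of $\sigma_1\cdots\sigma_k\epsilon_1\cdots\epsilon_k$. For $k\ge2$ this word equals
$$\sigma_1\cdots\sigma_{k-1}\,\epsilon_1\cdots\epsilon_{k-2}\,(\sigma_k\epsilon_{k-1}\epsilon_k).$$
Since $F(\epsilon,\epsilon)=\epsilon$, closing the last strand replaces the parenthesis by $t^2\epsilon_{k-1}$. By induction and (2), the coefficient is $t^{2k-2}D$. The transition matrix to the basis above is thus triangular with units on the diagonal. So the $\hat\beta_{k,d}$ form a basis.

The HOMFLYPT polynomial is multiplicative under connected sum, so $r$ is an algebra map. Put $Q_k=r^{-1}(DY^k)$. Then $Q_iQ_j=DQ_{i+j}$. The monomials $P^j$ and $P^jQ_k$ span the algebra defined by these relations, and they form a basis of $\mathcal S(S^3)$ by (4). This proves the presentation.

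Base change from $\Lambda$ gives the basis and the presentation over every $R$.

If $D$ is a unit, the algebra is $R[P,Q_1]$. Otherwise, reduce modulo $P$ and a maximal ideal of $R$ containing $D$. In the quotient the $Q_k$ are linearly independent and all their products vanish, so it is not finitely generated. ∎

## 6. Proof of Theorem B

Over $\Omega$, let $\mathcal M_d$ be the quotient of $\bigoplus_n\mathcal H(S_dB_n)$ by
$$[\alpha\beta]=[\beta\alpha],\qquad[\iota_n\beta]=[\beta],\qquad[\beta\sigma_n]=z[\beta].$$
Its formation commutes with base change, and $R$-valued Markov traces are the $\Omega$-linear maps $\mathcal M_d\to R$. It therefore suffices to prove:

$(*)$ *The map $\rho:\mathcal M_d\to\Omega[X,Y]_d$ is injective with image $\Omega X^d+\Theta\,\Omega[X,Y]_d$.*

Put $\Xi=z(z-q+1)$. Since $\Xi+\Theta=q$ is a unit, it is enough to check $(*)$ after inverting $\Xi$ and after inverting $\Theta$.

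**Inverting $\Xi$.** Put $y=(z-q+1)/(qz)$ and make the faithfully flat extension adjoining $\sqrt q$ and $\sqrt y$. Set $t=\sqrt q\sqrt y$ and $x=\sqrt q-1/\sqrt q$. Then
$$\delta=\frac1{z\sqrt y},\qquad D=-\frac{\Theta}{z^2}.$$
Let $e(\beta)$ be the exponent sum of the $\sigma_i$ in $\beta\in SB_n$. The formula
$$[\beta]\mapsto\delta^{1-n}(\sqrt y)^{-e(\beta)}\hat\beta$$
defines an isomorphism $\mathcal M_d\to\mathcal S_d(S^3)$. This is [Pa, Theorem 2.6], whose proof works over our ring. Indeed, the formula respects the relations of $\mathcal M_d$. The inverse formula is well defined on links by the singular Alexander and Markov theorems [Bi, Ge]. It respects the skein relation because every skein triple consists of closures of braids $\beta\sigma_i,\beta\sigma_i^{-1},\beta$.

Under this isomorphism, the substitution defining $\rho$ becomes the label
$$X+Y(z\delta\sigma-z)=\delta X\,\sigma+(X-zY)\,\epsilon.$$
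So $\rho$ is $r$ followed by the invertible change of variables $(X,Y)\mapsto(\delta X,X-zY)$. Since $D$ is not a zero divisor, $(*)$ follows from (4).

**Inverting $\Theta$.** Here $z$ need not be a unit, so we give a braid version of the argument of [PW]. The braids $\alpha\otimes\beta$ and $\beta\otimes\alpha$ are conjugate, so juxtaposition makes $\mathcal M=\bigoplus\mathcal M_d$ a commutative algebra. By Ocneanu's theorem, $\mathcal M_0$ is the ground ring and $\rho$ is multiplicative. For $p=[\tau_1]$ and $p'=[\tau_1\sigma_1]$ we have
$$\rho(p)=X,\qquad\rho(p')=zX+\Theta Y.$$
These freely generate the polynomial ring. It remains to show that $p$ and $p'$ generate $\mathcal M$.

Let $\beta\in SB_n$, and let $\gamma_i$ denote either $\tau_i$ or $\tau_i\sigma_i$. Put $z_1=z$ and $z_{-1}=q^{-1}(z-q+1)$. For $s=\pm1$, conjugation by $\sigma_{n+1}^s$ gives
$$[\beta\sigma_n^s\gamma_{n+1}]=[\beta\gamma_n\sigma_{n+1}^s\sigma_n^s\sigma_{n+1}^{-s}]=[\beta\gamma_n\sigma_n^{-s}\sigma_{n+1}^s\sigma_n^s]=z_s[\beta\gamma_n].$$
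Since $\sigma_n-q\sigma_n^{-1}=q-1=z_1-qz_{-1}$ is a unit, it follows that
$$[\beta\gamma_n]=[\beta\gamma_{n+1}]=[\beta][\gamma_1].$$
The identity $\tau_{n-1}B_{n-1,n}=B_{n-1,n}\tau_n$ now gives
$$[\beta\tau_{n-1}(\sigma_{n-1}+z-q+1)]=[\beta(\sigma_{n-1}-q+1)]\,p+[\beta]\,p'.$$
Replace $\beta$ by $\beta(\sigma_{n-1}-z)$ and use $(\sigma-z)(\sigma+z-q+1)=\Theta$. This shows that $\Theta[\beta\tau_{n-1}]\in p\mathcal M+p'\mathcal M$.

Every braid of positive degree has the same class as some $\beta\tau_{n-1}$, because the $\tau_i$ are conjugate. Induction on the degree finishes the proof. ∎

## 7. Proof of Theorem C(2) and C(3)

We must show that $\lambda:\mathcal N_1\to\mathcal S_0$ is injective over $\Lambda$. Its kernel is killed by $D$, so $\delta$ acts invertibly on the kernel. We may therefore work over $R=\Lambda[\delta^{-1}]$. We can then admit the empty link, as $\delta^{-1}$ times the unknot, without changing any module.

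Call $M$ *good* if, for every $\mathbf p$, the sequence
$$0\to\mathcal N_1(M,\mathbf p)\xrightarrow{\ \lambda\ }\mathcal S_0(M,\mathbf p)\to\bar{\mathcal S}(M,\mathbf p)\to0\tag{5}$$
is exact. Only injectivity is in question.

We use two standard general-position descriptions of *nonsingular* skein modules; see [Wa] and [GZ]. Let $M'$ be obtained from $M$ by attaching a handle. We may assume that $\mathbf p$ lies off the handle.

* **1-handles.** Let $\mathcal C$ be the linear category of nonsingular tangles in the cylinder modulo skein relations. Allowing extra endpoints in the two attaching discs turns $\mathcal S_0(M,\mathbf p)$ into a $\mathcal C$-bimodule $\mathbf S$. Then
$$\mathcal S_0(M',\mathbf p)=\Big(\bigoplus_w\mathbf S(w,w)\Big)\Big/(fm-mf)=HH_0(\mathcal C,\mathbf S).$$
The relations push a tangle $f$ through the handle.

* **2-handles.** Divide the attaching curve $\gamma$ into arcs $\gamma_1,\gamma_2$ with common endpoints $p_+,p_-$. Then $\mathcal S_0(M',\mathbf p)$ is the cokernel of the handle-slide map
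$$s:\mathcal S_0(M,\mathbf p\cup\{p_\pm\})\to\mathcal S_0(M,\mathbf p),\qquad s(L)=L\cup\gamma_1-L\cup\gamma_2.$$

**Step 1: the ball is good.** For $\mathbf p=\emptyset$ this was shown in §5, since deleting a ball does not change skein modules of links.

In general, let $u\in\mathcal N_1(B^3,\mathbf p)$ satisfy $\lambda u=0$. For a nonsingular tangle $G$ in the shell $S^2\times[0,1]$, with endpoints $\mathbf p$ on both spheres, let $G(u)$ be the result of inserting $u$ inside. If $G$ contains a box $\epsilon$, exchanging that box with the label $\eta$ of $u$ replaces $u$ by $\lambda u=0$. So $G\mapsto G(u)$ factors through $\bar{\mathcal S}$ of the shell.

The shell is simply connected. By Lemma 4, all the elements $G(u)$ therefore agree up to a unit. Compare the radial tangle with a tangle disjoint from the middle sphere. It follows that $u$ is a unit multiple of the split union of a nonsingular tangle and a closure $\hat u\in\mathcal N_1(B^3,\emptyset)$ of $u$. Since $\lambda\hat u=0$, we have $\hat u=0$. Hence $u=0$.

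**Step 2: attaching a 1-handle preserves goodness.** The sequences (5) for $M$ form an exact sequence of $\mathcal C$-bimodules
$$0\to\mathbf N\to\mathbf S\to\bar{\mathbf S}\to0.$$
The morphism modules of $\mathcal C$ are free, so Hochschild homology gives an exact sequence
$$HH_1(\mathcal C,\bar{\mathbf S})\to HH_0(\mathcal C,\mathbf N)\to\mathcal S_0(M',\mathbf p).$$
The last map is the gluing map $HH_0(\mathcal C,\mathbf N)\to\mathcal N_1(M',\mathbf p)$ followed by $\lambda$. The gluing map is onto, because the double point can be moved off the handle. It thus suffices to show that $HH_1(\mathcal C,\bar{\mathbf S})=0$.

The modules $\mathcal I$ of the cylinder form an ideal of $\mathcal C$, which annihilates $\bar{\mathbf S}$ on both sides. This ideal satisfies $\mathcal I^2=\mathcal I$: write $\epsilon=F(\epsilon,\epsilon)$ and cut horizontally between the two boxes. The Hochschild boundaries in degree one are spanned by
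$$mf\otimes g-m\otimes fg+gm\otimes f.$$
Taking $f,g\in\mathcal I$ shows that every chain $m\otimes h$ with $h\in\mathcal I$ is a boundary. Hence
$$HH_1(\mathcal C,\bar{\mathbf S})=HH_1(\mathcal C/\mathcal I,\bar{\mathbf S}),$$
where the right side is computed over $\bar R$.

By Lemma 4, every object of $\mathcal C/\mathcal I$ has endomorphism ring $\bar R$. Two objects are isomorphic if their sums of signs agree, and there are no nonzero morphisms between them otherwise. So $\mathcal C/\mathcal I$ is equivalent to a disjoint union of copies of the ground ring $\bar R$. By Morita invariance, $HH_1$ vanishes.

**Step 3: attaching a 2-handle preserves goodness if $[\gamma]$ has infinite order in $H_1(M)$.** The formula for $s$ defines a map between the exact sequences (5) for $\mathbf p\cup\{p_\pm\}$ and for $\mathbf p$. By Lemma 4, on $\bar{\mathcal S}$ it is an isomorphism followed by multiplication by $1-[\gamma]^{\pm1}\in\bar R[H_1(M)]$. This is injective because $[\gamma]$ has infinite order.

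By the snake lemma, the map
$$\operatorname{coker}(s|_{\mathcal N_1})\to\operatorname{coker}(s|_{\mathcal S_0})=\mathcal S_0(M',\mathbf p)$$
is injective. It is a surjection onto $\mathcal N_1(M',\mathbf p)$ followed by $\lambda$. Hence $M'$ is good.

**Proof of C(2).** If $M$ is closed, delete a ball. This changes neither $H_2$ nor the skein modules of links. Now $M$ is obtained from a handlebody by attaching 2-handles. Since $H_2(M;\mathbb Z)=0$, their attaching curves are linearly independent in the first homology of the handlebody. So each has infinite order at the stage when its handle is attached. By Steps 1–3, $M$ is good, and (3) shows that $r$ is injective. ∎

**Proof of C(3).** A handlebody is a thickened surface. By Przytycki's theorem [Pr1], its module $\mathcal S_0$ over $\Lambda$ has a basis of links, indexed by finite multisets of nontrivial conjugacy classes of $\pi_1$. In our convention the unknot replaces the empty link.

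By Lemma 4, each homology class $\alpha$ contains a basis link; choose one and call it $L_\alpha$. For every other basis link $L$ of class $\alpha$, form $L-\delta^eL_\alpha$, where $e\in\{0,1\}$ is the parity of $|L|-|L_\alpha|$. By C(1), these elements together with the $DL_\alpha$ form a basis of $\mathcal I(M)$. So $\mathcal S_d(M)$ is free over $\Lambda$ by C(2), and over every $R$ by base change. ∎

## 8. Proof of Theorem D

We use the seminormal form [Ma, Chapter 3]. The algebra $H_n$ is $\bigoplus_\nu\operatorname{End}(V_\nu)$, and $V_\nu$ has a basis indexed by the standard tableaux of shape $\nu$. The elements $J_k=\sigma_{k-1}\cdots\sigma_1^2\cdots\sigma_{k-1}$, for $2\le k\le n$, generate all diagonal matrices. If exchanging $i$ and $i+1$ takes one standard tableau to another, the corresponding matrix entry of $\sigma_i$ is nonzero.

The element $\tau_1$ commutes with every $J_k$, and hence with the central idempotents of $H_n$. The $\tau_i$ are conjugate under the braid group, so these idempotents are central in $\mathcal H(SB_n)$. The block of $\nu$ is therefore $\operatorname{End}(V_\nu)\otimes C_\nu$, where $C_\nu$ is the commutant of $\operatorname{End}(V_\nu)$ in that block.

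Let $e_i^+$ and $e_i^-$ be the spectral idempotents of $\sigma_i$ for the eigenvalues $q$ and $-1$. Two standard tableaux of the same shape with $2$ in the same box are connected, through standard tableaux, by exchanges $(i,i+1)$ with $i\ge3$. So the commutant in $\operatorname{End}(V_\nu)$ of the $J_k$ and $\sigma_3,\dots,\sigma_{n-1}$ is spanned by $e_1^\pm$. Since $\tau_1$ commutes with all these elements, we obtain, first for $i=1$ and then by conjugation for all $i$,
$$\tau_i=e_i^+\otimes u+e_i^-\otimes v\tag{6}$$
for some $u,v\in C_\nu$ of degree one. If $\dim V_\nu=1$, one of the two terms is absent. Otherwise both idempotents are nonzero. The coefficients that occur generate $C_\nu$.

Conversely, for elements $u,v$ of any $K$-algebra, formula (6) satisfies every defining relation that is linear in the $\tau_i$. The remaining relations, for $|i-j|\ge2$, read
$$0=[\tau_i,\tau_j]=(e_i^+-e_j^+)\otimes[u,v].$$
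So the only possible relation in $C_\nu$ is $uv=vu$. It is imposed exactly when $\sigma_i\ne\sigma_j$ on $V_\nu$ for some $|i-j|\ge2$. Assume $\dim V_\nu>1$.

* For $n=3$ there is no such pair of indices.
* For $n=4$, the module $V_{(2,2)}$ is the pullback of $V_{(2,1)}$ along $\sigma_3\mapsto\sigma_1$. On the two three-dimensional modules, $\sigma_1\ne\sigma_3$, since $H_3$ has no simple module of dimension three.
* For $n\ge5$, the equality $\sigma_1=\sigma_3$ would make $\sigma_3$ commute with $\sigma_4$. The braid relation would give $\sigma_3=\sigma_4$, and by conjugation all the $\sigma_i$ would agree. This contradicts $\dim V_\nu>1$.

This proves the decomposition. The dimensions follow from $\sum_\nu(\dim V_\nu)^2=n!$.

Finally, consider the homomorphism
$$\theta_n:\mathcal H(SB_n)\to H_n[u,v],\qquad\tau_i\mapsto ue_i^++ve_i^-,$$
where $u$ and $v$ now commute. By the decomposition, it is injective for $n\le2$ and $n\ge5$. Since $\theta_{n+1}\iota_n=\theta_n$, the map $\iota_n$ is injective for these $n$. The map $\iota_3$ has the left inverse given by $\sigma_3\mapsto\sigma_1$ and $\tau_3\mapsto\tau_1$. Since $\theta_5$ is injective,
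$$\ker\iota_4=\ker\theta_4=\operatorname{End}(V_{(2,2)})\otimes\ker\big(K\langle u,v\rangle\to K[u,v]\big).$$
Its degree-$d$ part has dimension $4(2^d-d-1)$. ∎
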